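\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathcal{F}}
\renewcommand{\H}{\mathcal{H}}
\newcommand{\hh}{\mathfrak{h}}
\newcommand{\kk}{\mathfrak{k}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ph}{\varphi}
\newcommand{\sprod}[2]{\langle #1,#2 \rangle}
\newcommand{\expect}[1]{\langle #1 \rangle}
\newcommand{\nm}[1]{[\![#1]\!]}
\newcommand{\Ran}{\operatorname{Ran}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\spec}{\operatorname{spec}}
\newcommand{\Rea}{\operatorname{Re}}
\newcommand{\tr}{\operatorname{tr}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}
\title{\bf Huygens' Principle and the Rate of Relaxation to the Ground State
for Atoms Interacting with the Quantized Radiation Field}
\author{Claude}
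\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In non-relativistic QED with massless photons, no infrared cutoff and arbitrary
charge, Huygens' principle is shown to survive the interaction. Consider an atom
with a simple ground state, at energies below the ionization threshold and below
any excited eigenvalue of the coupled system. On a dense set of states,
commutators of atomic observables decay faster than every power of the time
difference. Consequently an atom struck by photons returns to its ground state
faster than every power of time. For atoms excited through an energy filter we
obtain a complete expansion in $1/t$ and the sharp rate $t^{-2}$.
\end{abstract}

\section{Introduction}\label{sec:intro}

The subject of this paper is the speed with which an atom coupled to the quantized
electromagnetic field forgets its past. Fr\"ohlich, Griesemer and Schlein
\cite{FGS1} constructed the asymptotic photon fields of this system and deduced
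that outgoing scattering states relax to the ground state. Such states are defined
by their future. Here the state is defined by its past, for instance by the photons
that were sent at the atom, and we determine {\em how fast} it relaxes.

Two effects compete. The energy is bounded below, and an atom can emit photons of
arbitrarily low frequency. This produces {\em power law tails} in transition
amplitudes \cite{Kh,KM}, and one might expect such tails in every relaxation
process. On the other hand, the free field obeys {\em Huygens' principle}: its
commutators vanish at timelike distances, although its correlations do not.
Radiation that has left the atom should therefore never act on it again, however
soft it is. In \cite{Bu,FGS1} this property of the free field is a tool for
constructing asymptotic fields. We prove that it holds, to all orders in $1/t$, for
the {\em interacting} system.

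Earlier work on relaxation has mostly aimed at asymptotic completeness, which by
itself gives no rate. Completeness was proved for harmonic and weakly anharmonic
binding in the dipole approximation \cite{Ar,Sp}, for massive or infrared-cutoff
photons \cite{DG,FGS2}, and at weak coupling under an assumed bound on the photon
number \cite{FS}; see also \cite{Ge2}. For the weakly coupled spin-boson model, De
Roeck and Kupiainen \cite{DK} proved relaxation and such a bound by a cluster
expansion, and completeness followed \cite{DGK,FS}. For the model studied here, the
closest quantitative results are the local decay estimates of \cite{FGSi,BF}. They
bound weighted amplitudes by an inverse power of $t$, at small coupling and at
energies near the ground state.

We now describe the model and the results. The Hamiltonian of $N$ spinless
electrons is
\begin{equation}\label{eq:H}
H=\sum_{j=1}^N\frac12\,(p_j+A(x_j))^2+V+H_f ,
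\end{equation}
where $V$ may be the Coulomb potential of an atom or molecule with static nuclei.
The charge and the ultraviolet cutoff are arbitrary. We assume that
$E_0=\inf\spec H$ is a simple eigenvalue, with normalized eigenvector $\ph_0$, and
that it lies below the ionization threshold $\Sigma$. For hydrogen this holds at
every value of the charge \cite{GLL,Hi}. An excited eigenvector of $H$ would not
relax at all, so the natural range of energies is $[E_0,E_1)$, where
\begin{equation*}
E_1=\min\big\{\Sigma,\ \inf\big(\spec_{\rm pp}(H)\setminus\{E_0\}\big)\big\}.
\end{equation*}
One always has $E_1>E_0$ (Appendix \ref{app:compact}). Note that $E_1$ refers to the
coupled system. At weak coupling, and under golden rule conditions, the excited
levels of the bare atom are known to dissolve into the continuum
\cite{BFS,BFSS,FGSi}. We do not address the question whether $E_1=\Sigma$ in
general.

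Let $O$ be an observable of the electrons and $O(t)=e^{iHt}Oe^{-iHt}$. Let $B$ be
another such observable, smeared in time, or an incoming creation or annihilation
operator. Our main result is {\em Huygens' principle} in the form
\begin{equation}\label{eq:intro1}
\big\|\chi(H\le E)\,[O(t),B]\,\psi\big\|\le C_n\,t^{-n}\qquad\text{for all }n .
\end{equation}
It holds for a dense set of $\psi$, as long as the energies involved stay below
$E_1$. The two terms of the commutator, with their limits subtracted, in general
decay no faster than $t^{-2}$.

Two consequences follow. First let $\psi=a_-^*(f_1)\cdots a_-^*(f_m)\ph_0$ be a
normalized state with $m$ incoming photons. Let $\gamma_t$ and $\gamma_{\rm gs}$ be
the density matrices of the electrons in the states $e^{-iHt}\psi$ and $\ph_0$. Then
\begin{equation}\label{eq:intro2}
\tr|\gamma_t-\gamma_{\rm gs}|\le C_n\,t^{-n}\qquad\text{for all }n .
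\end{equation}
Thus {\em Rayleigh scattering leaves no power law tail in the state of the atom}.
Second, let $\psi=F(H)O'\ph_0$ be a normalized state obtained by disturbing the
electrons and applying a smooth energy filter. Then
\begin{equation}\label{eq:intro3}
\sprod{\psi}{O(t)\psi}\sim\sprod{\ph_0}{O\ph_0}+c_2t^{-2}+c_3t^{-3}+\cdots,
\end{equation}
with no logarithms and no fractional powers, and $c_2$ need not vanish. This tail is
a ground state correlation between $O(t)$ and the event that the preparation
succeeded.

The proof compares two time scales. We split the field into hard photons, with
frequency above a small number $\sigma$, and soft photons.

Suppose first that the soft photons are decoupled. In time $T$ the atom emits
$O(T\omega_0^3)$ photons of frequency below $\omega_0$. By energy conservation it
emits $O(1/\omega_0)$ others. This makes $O(T^{1/4})$ in all. If
$T\gg\sigma^{-4/3}$, there is therefore an interval much longer than $1/\sigma$
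without emission. A compactness argument shows that the atom is then close to its
ground state. The argument can be repeated on the part of the state that has not yet
relaxed.

Now consider the soft photons. On states of bounded energy their electric and
magnetic fields are $O(\sigma^{3/2})$. Switching them off for a time
$T\ll\sigma^{-3/2}$ therefore changes the evolution only slightly.

Since $4/3<3/2$, one can switch the soft photons off for long enough to erase the
memory of the atom, at the cost of an error $\sigma^{\delta}$, $\delta>0$. By
Huygens' principle for the free field, the soft photons carry no signal across the
gap either. We divide $[0,t]$ into $n$ blocks, and in each block write the true
evolution as the switched evolution plus the error. Only the term with an error in
{\em every} block contributes to the commutator, and this term is
$O(\sigma^{n\delta})$.

Several tools are borrowed. The radial photon position is used as in \cite{Ge2}, the
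partitions of Fock space are those of \cite{DG}, and the gauge transformation is
that of Pauli and Fierz, as in \cite{BFS,GLL}. The compactness criterion is modeled
on \cite{Ge1}, and the separate treatment of incoming and outgoing waves on
\cite{En}. Iterating a uniform decay estimate goes back to Morawetz \cite{Mo}. The
expansion over blocks is a decoupling expansion in the spirit of \cite{GJS}. Because
compactness is used, the constants $C_n$ are not explicit.

Section \ref{sec:model} introduces the splitting and the propagation estimates.
Sections \ref{sec:hard} and \ref{sec:soft} treat the hard and the soft photons. The
precise forms of \eqref{eq:intro1}, \eqref{eq:intro2} and \eqref{eq:intro3} are
Theorems \ref{thm:huygens}, \ref{thm:rayleigh} and \ref{thm:tail} in Section
\ref{sec:main}. Three technical points are left to the appendices.

\section{Non--Relativistic QED}\label{sec:model}

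\subsection{Assumptions and Notations}

Let $\H_{\rm el}$ be $L^2(\R^{3N})$, or its symmetric or antisymmetric part. Let $\F$
be the bosonic Fock space over $\hh=L^2(\R^3;\C^2)$, with vacuum $\Omega$ and number
operator $N_f$, and let $\H=\H_{\rm el}\otimes\F$. We write $\omega=|k|$,
$H_f=d\Gamma(\omega)$, $X=(x_1,\dots,x_N)$, $D=\sum_jx_j$ and $\pi_j=p_j+A(x_j)$.
Polarization indices are suppressed. With $\phi(f)=a(f)+a^*(f)$,
\begin{equation*}
A(x)=\phi(G_x),\qquad G_x(k)=\frac{\kappa(k)}{\sqrt{2\omega}}\,\eps(\hat k)\,e^{-ik\cdot x},
\qquad \hat k=k/|k| .
\end{equation*}
The form factor $\kappa\in C_0^\infty(\R^3)$ is real and radial, and contains the
charge. The potential $V\in L^2_{\rm loc}$ is real and permutation invariant, and
$V_-$ is infinitesimally form bounded with respect to $-\Delta$. Put
$\Lambda=1-\Delta+V_+$. Then \eqref{eq:H} is a closed semibounded form on the space
$Q$ with norm $\|u\|_Q^2=\sprod{u}{(\Lambda+H_f)u}$.

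The threshold $\Sigma$ is the limit, as $R\to\infty$, of the lowest energy of states
supported in $|X|>R$. Throughout, $E_0<\Sigma$ is a simple eigenvalue. We set
$\H_E=\Ran\chi(H\le E)$ and $P_0=|\ph_0\rangle\langle\ph_0|$. For $E<\Sigma$ and all
$n$,
\begin{equation}\label{eq:loc}
\|\expect{X}^nu\|_Q+\|H_f^nu\|_Q\le C_n\|u\|,\qquad u\in\H_E ;
\end{equation}
see \cite{Gr}, \cite[Lemma 5]{FGS1} and Appendix \ref{app:approx}.

For $f\in C_0^\infty(\R^3\setminus\{0\};\C^2)$ and $f_s=e^{-is\omega}f$ one has
$|\sprod{G_x}{f_s}|\le C_n\expect{x}^n|s|^{-n}$. By \eqref{eq:loc} and Cook's
argument, the limits
\begin{equation}\label{eq:in}
a_\pm^\sharp(f)=\lim_{s\to\pm\infty}e^{isH}a^\sharp(f_s)e^{-isH}
\end{equation}
exist in norm on $\H_E$, with errors $O(|s|^{-n})$ for all $n$. As in
\cite[Theorem 4]{FGS1}, they obey the CCR and shift the energy by the photon energy.
Moreover $a_\pm(f)\ph_0=0$.

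We use the pull-through formula in its dipole form. Put
\begin{equation*}
b(k)=a(k)+iG_0(k)\cdot D,\qquad
J(k)=\sum_j(G_{x_j}-G_0)(k)\cdot\pi_j-i\omega\,G_0(k)\cdot D .
\end{equation*}
Since $[D,H]=i\sum_j\pi_j$, we have $[b(k),H]=\omega b(k)+J(k)$. We write $au$, $bu$
and $Ju$ for the vector-valued functions $k\mapsto a(k)u$, and so on. Thus
$\|au\|=\|N_f^{1/2}u\|$. If $U(t,s)$ is the propagator and $u_t$ is a solution in
$\H_E$, then
\begin{equation}\label{eq:pull}
b\,u_t=e^{-i(t-t')\omega}U(t,t')\,b\,u_{t'}-i\int_{t'}^tds\;e^{-i(t-s)\omega}U(t,s)\,Ju_s .
\end{equation}
To justify this, differentiate the corresponding identity for Weyl operators, which
preserve $Q$.

An {\em atomic observable} is a bounded operator $O$ on $\H_{\rm el}$ with
\begin{equation*}
\nm{O}:=\|\Lambda^{1/2}O\Lambda^{-1/2}\|+\|\Lambda^{1/2}O^*\Lambda^{-1/2}\|<\infty .
\end{equation*}
A {\em preparation} is an operator of one of the forms
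\begin{equation}\label{eq:prep}
B=\int ds\;h(s)\,O'(s),\qquad B=a_-^*(f),\qquad B=a_-(f),
\end{equation}
where $O'$ is atomic, $\hat h(\lambda)=\int h(s)e^{is\lambda}ds$ belongs to
$C_0^\infty(\R)$, and $f$ is as above. It raises the energy by at most $M(B)$, where
$M(B)$ is $\max(0,\sup\supp\hat h)$, $\max_{\supp f}|k|$ and $0$ in the three cases.
The adjoint of a preparation is a preparation.

We call $\xi\in Q$ {\em smooth} if $\|(\omega\partial_\omega)^na\xi\|<\infty$ for all
$n\ge0$. Smooth vectors are dense. The ground state is smooth, because
$b(k)\ph_0=-(H-E_0+\omega)^{-1}J(k)\ph_0$. A vector is {\em prepared, with energy at
most $E$}, if it has the form
\begin{equation}\label{eq:prepared}
\psi=B_m\cdots B_1F(H)\xi,\qquad \sup\supp F+\sum_{i=1}^mM(B_i)\le E<E_1,
\end{equation}
with $\xi$ smooth, $F\in C_0^\infty(\R)$, and $m\ge0$ preparations $B_i$. Already for
$m=0$ these vectors are dense in $\Ran\chi(H<E_1)$.

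\subsection{Hard and Soft Photons}

Let $\sigma>0$ be small, and fix the scales
\begin{equation*}
\ell=\sigma^{-0.01},\quad \beta=\sigma^{1.02},\quad L=\sigma^{-1.04},\quad
T=\sigma^{-1.4},\quad T_1=\sigma^{-1.45}.
\end{equation*}
The two relations behind the inequality $4/3<3/2$ are
\begin{equation}\label{eq:scales}
LT^{-3/4}=\sigma^{0.01},\qquad \ell\,T_1\sigma^{3/2}=\sigma^{0.04}.
\end{equation}
A quantity is {\em negligible} if it is $O(\sigma^n)$ for every $n$. We write
$\approx$ for equality up to an error of negligible norm. All times below are at most
$\sigma^{-2}$. Vectors depend on $\sigma$, and their $Q$-norms are bounded by a fixed
power of $1/\sigma$. The estimates are uniform in such times and vectors whenever
their hypotheses are.

Choose smooth functions $\chi_{\rm h},\chi_{\rm s}$ of $\omega/\sigma$ with
$\chi_{\rm h}^2+\chi_{\rm s}^2=1$, with $\chi_{\rm h}=0$ for $\omega\le\sigma$ and
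$\chi_{\rm h}=1$ for $\omega\ge2\sigma$. Put $\kappa_{\rm h}=\kappa\chi_{\rm h}$.
Define $\kappa_{\rm s}$ by multiplying the Fourier transform of $\kappa\chi_{\rm s}$
by a smooth radial cutoff which is $1$ up to radius $L/2$ and $0$ beyond radius $L$.
Then $\kappa_{\rm s}-\kappa\chi_{\rm s}$ is negligible in every Schwartz seminorm.
Let $A_{\rm h}$ and $A_{\rm s}$ be the vector potentials with these form factors,
acting on two copies $\F$ and $\F_{\rm s}$ of Fock space.

The free soft field $A_{\rm s}(x,\tau)=e^{i\tau H_f^{\rm s}}A_{\rm s}(x)e^{-i\tau H_f^{\rm s}}$
obeys Huygens' principle exactly:
\begin{equation}\label{eq:free}
[A_{\rm s}(x,\tau),A_{\rm s}(x',\tau')]=0\qquad\text{if }|x|,|x'|\le\ell,\quad|\tau-\tau'|\ge3L .
\end{equation}
Indeed, the commutator is a multiple of
\begin{equation*}
\int_{S^2}d\hat k\,(1-\hat k\otimes\hat k)\int_\R d\omega\;\omega\,\kappa_{\rm s}(\omega\hat k)^2
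\cos\big(\omega\hat k\cdot(x-x')\big)\sin\big(\omega(\tau-\tau')\big),
\end{equation*}
and the factor in front of the sine has Fourier transform supported in
$[-2L-2\ell,2L+2\ell]$.

For $0\le g\le1$ we define, with Dirichlet conditions on the ball $|X|<\ell$,
\begin{equation*}
K_g=\sum_j\frac12\big(p_j+A_{\rm h}(x_j)+gA_{\rm s}(x_j)\big)^2+V+H_f+H_f^{\rm s},
\qquad K_0=H_\sigma+H_f^{\rm s}.
\end{equation*}
The operator $H_\sigma$ acts on a subspace of $\H$. When soft photons are present,
$H_f^{\rm s}$ is included in the $Q$-norm. The forms $K_g+C$ are equivalent to
$\|\cdot\|_Q^2$, uniformly in $\sigma$ and $g$. The standard bound
$\|\phi(f)u\|\le2\|f\|_\omega\|(H_f+1)^{1/2}u\|$, with
$\|f\|_\omega=\|(1+\omega^{-1})^{1/2}f\|$, gives
\begin{equation}\label{eq:dK}
\|\partial_gK_g\|_{Q\to Q^*}+\|\partial_g^2K_g\|_{Q\to Q^*}\le C\sigma^{1/2}.
\end{equation}

A {\em switching} is a function $g(t)$ with values in $[0,1]$ which is a fixed smooth
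function of $t/T_1$, constant near $\pm\infty$. The forms $K_{g(t)}$ generate a
unitary propagator $U(t,t')$ preserving $Q$ \cite{Ki}. By \eqref{eq:dK} it is
uniformly bounded on $Q$. Formula \eqref{eq:pull} holds for it on all of $Q$. From now
on $a$, $b$, $J$, $G_x$ and $N_f$ refer to the hard photons when used with $K_g$ or
$H_\sigma$.

Let $\vartheta$ be a smooth function of $|X|/\ell$, equal to $1$ for $|X|\le\ell/2$
and supported in $|X|<\ell$. The two models are linked by
$I=\vartheta\,\Gamma(\iota)$, where $\iota f=(\chi_{\rm h}f,\chi_{\rm s}f)$ and
$\F(\hh\oplus\hh)$ is identified with $\F\otimes\F_{\rm s}$.

\begin{lemma}\label{lem:approx}
Let $E<\Sigma$ and $F\in C_0^\infty((-\infty,\Sigma))$.
\begin{itemize}
\item[i)] The bounds \eqref{eq:loc} hold for $K_g$ and $H_\sigma$, uniformly for small $\sigma$.
\item[ii)] In operator norm, $F(K_1)I\approx IF(H)$ and
$(e^{-itK_1}I-Ie^{-itH})\chi(H\le E)\approx0$.
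\item[iii)] As $\sigma\to0$, $F(H_\sigma)\to F(H)$ strongly, and $\inf\spec K_g\to E_0$.
\end{itemize}
\end{lemma}

The proof is in Appendix \ref{app:approx}.

\subsection{Propagation Estimates for the Hard Photons}

Multiplication by $\omega$ identifies $\hh$ with
$L^2(\R_+,d\omega;\kk)\subset L^2(\R;\kk)$, where $\kk=L^2(S^2;\C^2)$. Let
$r=i\partial_\omega$, and write $f(r)$ for a function in the Fourier representation.
Free evolution is the translation $(e^{-it\omega}f)(r)=f(r-t)$. Photons come in from
$r=-\infty$, meet the atom near $r=0$, and leave towards $r=+\infty$. In this
representation $J=\omega^{3/2}\chi_{\rm h}(\omega)\,Z(\omega)$, where
\begin{equation}\label{eq:Z}
Z(\omega)=\frac{\kappa}{\sqrt2}\;\eps(\hat k)\cdot
\Big(\sum_j\frac{e^{-i\omega\hat k\cdot x_j}-1}{\omega}\,\pi_j-iD\Big).
\end{equation}
Each $\omega$-derivative of $G_x$, $|x|\le\ell$, or of $Ju$ costs at most a factor
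$C/\sigma$. Hence these functions are negligible on $|r|\ge L/2$.

The photons beyond a point $\rho$ are counted by
\begin{equation*}
\nu^+_\rho(u)=\|\chi(r>\rho)\,au\|,\qquad\nu^-_\rho(u)=\|\chi(r<\rho)\,au\| .
\end{equation*}
We say that $u$ has {\em no outgoing photons} if $\nu^+_{cL}(u)\approx0$ for some
constant $c$, and {\em no incoming photons} if $\nu^-_{-cL}(u)\approx0$.

We also need to remove such photons. Fix a function $\theta$ increasing from $0$ to
$1$ such that $\theta'$ is a Schwartz function with Fourier transform supported in
$[-1,1]$. Put
\begin{equation*}
j^\pm_\rho=\theta(\pm\beta(\rho-r)),\qquad
\iota_\rho^\pm=\Big(j_\rho^\pm,\ e^{i\rho\omega}\sqrt{1-(j_\rho^\pm)^2}\,\Big),\qquad
\Gamma_\rho^\pm=\Gamma(\iota^\pm_\rho),\qquad \Gamma^\pm=\Gamma^\pm_{\pm2L}.
\end{equation*}
The isometry $\Gamma^\pm_\rho$ moves the photons beyond $\rho$ into a new Fock space
over $L^2(\R;\kk)$. This space is a {\em spectator}: no Hamiltonian acts on it. All
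statements below allow arbitrary spectator factors.

The operator $j_\rho^\pm$ changes frequencies by at most $\beta\ll\sigma$, and we
never apply more than three such maps in succession. We therefore work only with
vectors whose hard photons have $\omega\ge\sigma/2$. The dynamics preserves this
condition. On these vectors $N_f\le2H_f/\sigma$. Also $\Gamma^\pm_\rho$ is uniformly
bounded on $Q$, because $\|[\omega,j^\pm_\rho]\|\le C\beta$. We note that
\begin{equation}\label{eq:Gamma}
\begin{split}
\|(\Gamma(\iota)-\Gamma(\iota'))u\|^2&\le2\|\iota-\iota'\|\,\|au\|^2,\\
\|\Gamma^\pm_\rho u-u\otimes\Omega\|^2&\le2\|(1-j^\pm_\rho)^{1/2}au\|^2,
\end{split}
\end{equation}
for isometries $\iota,\iota'$. The first bound is checked on each $n$-photon sector.
The second follows from $1-\Gamma(j)\le d\Gamma(1-j)$.

\begin{lemma}\label{lem:prop}
Let $U=U(t+s,t)$ for some switching, or $U=e^{-isH_\sigma}$. If $\pm\rho\ge L$ and
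$\pm(\rho+s)\ge L$, then
\begin{equation*}
\nu^\pm_{\rho+s}(Uu)\approx\nu^\pm_\rho(u),\qquad
\Gamma^\pm_{\rho+s}Uu\approx U\,\Gamma_\rho^\pm u .
\end{equation*}
\end{lemma}

\begin{proof}
For the first relation, restrict \eqref{eq:pull} to the half-line in question. The
source term and the difference $b-a$ are then evaluated only on $|r|\ge L$, where they
are negligible.

For the second we drop the superscript. We have
$\Gamma(\iota)\phi(G)=\phi(\iota G)\Gamma(\iota)$ and
$\iota_{\rho+s}e^{-is\omega}=(e^{-is\omega}\oplus1)\iota_\rho$. Hence
$s\mapsto\Gamma_{\rho+s}Uu$ solves the Schr\"odinger equation with the coupling
function $\iota_{\rho+s}G_x$ in place of $G_x\oplus0$. These two functions differ
negligibly in $L^2$, uniformly in $|x|\le\ell$. For this solution and for
$U\Gamma_\rho u$, the $Q$-norm and the expected numbers of hard and of removed photons
are bounded by a power of $1/\sigma$. So the $s$-derivative of their inner product is
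negligible. They have equal norms and agree at $s=0$.
\end{proof}

{\em Remark.} Let $F\in C_0^\infty(\R)$ and $\pm\rho\ge L$. If
$\nu^\pm_\rho(u)\approx0$, then $\nu^\pm_{\rho\pm L}(F(K_g)u)\approx0$, and likewise
for $H_\sigma$. To see this, write $F(K_g)$ as a Fourier integral, in which the times
$|s|>L$ are negligible.

\medskip
Removing photons does not raise the energy.

\begin{lemma}\label{lem:window}
Let $E<\Sigma$ and $\delta>0$. If $\chi(H_\sigma>E)u\approx0$, then
$\chi(H_\sigma>E+\delta)\Gamma^\pm u\approx0$.
\end{lemma}

\begin{proof}
We may assume $u=\chi(H_\sigma\le E)u$. For $s\in\R$ put
\begin{equation*}
w(s)=\Gamma^\pm_{\pm2L+s}\;\chi\big(N_f\le\delta/(2\beta)\big)\,e^{-isH_\sigma}u .
\end{equation*}
All moments of $\sigma N_f$ are bounded, by Lemma \ref{lem:approx} i), so the cutoff
has a negligible effect. By Lemma \ref{lem:prop},
$w(s)\approx e^{-isH_\sigma}\Gamma^\pm u$ for $|s|\le L$.

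As a function of $s$, the first component of $\iota^\pm_{\rho+s}$ contains only
exponentials $e^{-is\lambda}$ with $|\lambda|\le\beta$. The second contains only those
with $\lambda=-\omega<0$. Hence $w$ contains only $\lambda\le E+\delta/2$. Let $F$ be
smooth, zero below $E+3\delta/4$, and equal to $(\lambda+i)^{-2}$ above $E+\delta$.
Its Fourier transform is integrable and decays rapidly. Integrating $w$ against it
gives $F(H_\sigma)\Gamma^\pm u\approx0$. Since $\|\Gamma^\pm u\|_Q$ is bounded by a
power of $1/\sigma$, the claim follows by interpolation.
\end{proof}

\section{Relaxation with an Infrared Cutoff}\label{sec:hard}

In this section $u_t=e^{-itH_\sigma}u$, and the soft photons are spectators. The
first step is a relaxation estimate that is uniform in the state.

\begin{lemma}\label{lem:onestep}
Let $E<E_1$ and $\epsilon>0$. The following holds for sufficiently small $\sigma$. For
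every unit vector $u=\chi(H_\sigma\le E)u$ with $\nu^-_{-2L}(u)\le\sigma$, there is a
time $s\in[T/3,2T/3]$ such that $\|(1-P_0)\Gamma^+u_s\|\le\epsilon$.
\end{lemma}

\begin{proof}
Here $o(1)$ refers to $\sigma\to0$ and is uniform in $u$. By Lemma \ref{lem:approx} i),
$Z(\omega)u_t$ and its first two $\omega$-derivatives are uniformly bounded. They have
compact support in $\omega$. Two integrations by parts give
\begin{equation}\label{eq:Jdecay}
\|(Ju_t)(r)\|\le C\expect{r}^{-2}.
\end{equation}
The functions of $\hat k$ in \eqref{eq:Z} and these derivatives, divided by
$\expect{X}^4$, form a precompact subset of $\kk$. So if we apply $1-\Pi'$ to
$(Ju_t)(r)$, with a suitable finite rank projection $\Pi'$ on $\kk$, the constant in
\eqref{eq:Jdecay} becomes as small as we like.

{\em Step 1: an interval without emission.} By \eqref{eq:pull},
\begin{equation*}
bu_T=e^{-iT(\omega+H_\sigma)}bu-i\Theta,\qquad
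\Theta=\int_0^Tdt\;e^{-i(T-t)(\omega+H_\sigma)}Ju_t .
\end{equation*}
The bounds on $H_f$ and $X$ give $\|\omega^{1/2}\Theta\|\le C$. For
$\omega\le\omega_0\le1$ write
$Z(\omega)=Z(0)+\int_0^{\omega_0}d\omega'\,\chi(\omega'<\omega)Z'(\omega')$, and apply
Plancherel's theorem in $t$ at fixed $\omega'$. This gives
$\|\chi(\omega\le\omega_0)\Theta\|^2\le C\omega_0^3T$. With $\omega_0=T^{-1/4}$ we
obtain $\|\Theta\|^2\le CT^{1/4}$.

On $r<T-2L$ the first term of $bu_T$ has norm $o(1)$, by hypothesis. Averaging over
$s\in[T/3,2T/3]$ and using \eqref{eq:scales}, we find an $s$ with
\begin{equation}\label{eq:quiet}
\|\chi(|r-(T-s)|\le4L)\,bu_T\|^2\le CLT^{-3/4}+o(1)=o(1).
\end{equation}

{\em Step 2: compactness.} Let $t\in[s,s+L]$. For $r<0$ we use \eqref{eq:pull} with
$t'=0$, and for $r>0$ with $t'=T$. The first term of \eqref{eq:pull} is $o(1)$ in
$L^2$ on $r<0$ by hypothesis, and on $0<r<4L$ by \eqref{eq:quiet}. Thus
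$\chi(r<4L)(bu_t-\Phi_t)=o(1)$, where
\begin{equation*}
\Phi_t(r)=-i\int_{t'}^td\tau\;e^{-i(t-\tau)H_\sigma}(Ju_\tau)(r-t+\tau),\qquad
t'=\begin{cases}0,&r<0,\\T,&r>0.\end{cases}
\end{equation*}
In both cases the argument $r-t+\tau$ lies further from the origin than $r$. So
$\|\Phi_t(r)\|\le C\expect{r}^{-1}$ by \eqref{eq:Jdecay}.

Put $\rho=2L+t-s$ and $w_t=\Gamma^+_\rho u_t$. Since $j^+_\rho$ is negligible for
$r\ge4L$,
\begin{equation*}
aw_t=j^+_\rho(r)\,\Gamma^+_\rho\,(\Phi_t-iG_0\cdot Du_t)+o(1).
\end{equation*}
The function $G_0$ converges in $\hh$ as $\sigma\to0$. Hence $\|aw_t\|\le C$. Up to
$o(1)$, the norms $\|\chi(|r|>R)aw_t\|$ and $\|(1-\Pi')aw_t\|$ are uniformly small for
large $R$ and $\Pi'$. Lemma \ref{lem:compact} now gives a finite rank projection $\Pi$
on $\H$, independent of $\sigma$, $u$ and $t$, such that
$\|\Pi w_t\|^2\ge1-\epsilon^2/3$ for small $\sigma$.

{\em Step 3: averaging in time.} By Lemmas \ref{lem:prop} and \ref{lem:window},
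$w_{s+\tau}\approx e^{-i\tau H_\sigma}F(H_\sigma)w_s$ for $0\le\tau\le L$. Here
$F\in C_0^\infty((-\infty,E_1))$ is real and equals $1$ near $[E_0,E]$. Consider
\begin{equation*}
\frac1{\tau_0}\int_0^{\tau_0}d\tau\;F(H_\sigma)e^{i\tau H_\sigma}\,\Pi\,e^{-i\tau H_\sigma}F(H_\sigma).
\end{equation*}
For fixed $\tau_0$ its expectation in $w_s$ is at least $1-\epsilon^2/3-o(1)$. As
$\sigma\to0$ it converges in norm to the same expression with $H$, by Lemma
\ref{lem:approx} iii). By the RAGE theorem, that expression converges in norm to
$P_0\Pi P_0\le P_0$ as $\tau_0\to\infty$, since $E_0$ is the only eigenvalue in
$\supp F$. Choosing first $\tau_0$ and then $\sigma$, we get
$\|P_0w_s\|^2\ge1-\epsilon^2$.
\end{proof}

\begin{lemma}\label{lem:gs}
$H_\sigma$ has a normalized ground state $\ph_\sigma$, and
$\nu^\pm_{\pm L}(\ph_\sigma)\approx0$. The projection $P$ onto $\ph_\sigma$ satisfies
$\|P-P_0\|\to0$ as $\sigma\to0$.
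\end{lemma}

\begin{proof}
Existence is shown in Appendix \ref{app:compact}. If $E_\sigma$ is the ground state
energy, then $b\ph_\sigma=-(H_\sigma-E_\sigma+\omega)^{-1}J\ph_\sigma$. Each
$\omega$-derivative costs at most $C/\sigma$, which gives the second claim. By
\eqref{eq:Gamma}, $\Gamma^\pm\ph_\sigma\approx\ph_\sigma\otimes\Omega$. Now apply Lemma
\ref{lem:onestep} to $u=\ph_\sigma$.
\end{proof}

Iteration turns the error $\epsilon$ of Lemma \ref{lem:onestep} into a negligible one.
Let $P^\perp=1-P$.

\begin{proposition}\label{prop:hard}
Let $E<E_1$ and $\chi(H_\sigma>E)u\approx0$. If $u$ has no incoming photons, then
$P^\perp\Gamma^+u_{T_1/4}\approx0$. If $u$ has no outgoing photons, then
$P^\perp\Gamma^-u_{-T_1/4}\approx0$.
\end{proposition}

\begin{proof}
All arguments so far are symmetric under $(t,r)\to(-t,-r)$, so it suffices to prove
the first statement. Put $q(v)=\|P^\perp\Gamma^+v\|$ and
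\begin{equation*}
v_t=F(H_\sigma)P^\perp\Gamma^+u_t,\qquad t\ge T,
\end{equation*}
with $F$ as in Step 3 above. By Lemma \ref{lem:window},
$v_t\approx P^\perp\Gamma^+u_t$. By Lemma \ref{lem:prop}, $\nu^-_{-L}(u_t)\approx0$,
and $\Gamma^+$ does not increase $\nu^-_{-L}$. Lemma \ref{lem:gs} and the remark after
Lemma \ref{lem:prop} then give $\nu^-_{-2L}(v_t)\approx0$.

The norm $\|P^\perp\Gamma(\iota)v\|$ depends only on the first component of the
isometry $\iota$, because this component determines the other up to an isometry of the
spectator. For $s\ge2L$ we have $j^+_{2L}j^+_{2L+s}\approx j^+_{2L}$. Hence, by
\eqref{eq:Gamma} and Lemma \ref{lem:prop},
\begin{equation*}
q(u_{t+s})\approx q(\Gamma^+_{2L+s}u_{t+s})\approx q(e^{-isH_\sigma}\Gamma^+u_t).
\end{equation*}
The component $P\Gamma^+u_t$ is stationary, and $q$ is negligible on it. Therefore
\begin{equation}\label{eq:markov}
q(u_{t+s})\approx q(e^{-isH_\sigma}v_t)\le\|v_t\|\approx q(u_t),\qquad s\ge2L .
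\end{equation}

Fix $n$. If $\|v_t\|\ge\sigma^n$, then Lemma \ref{lem:onestep} applies to
$v_t/\|v_t\|$. Together with Lemma \ref{lem:gs} it gives an $s\in[T/3,2T/3]$ with
$q(e^{-isH_\sigma}v_t)\le\frac13\|v_t\|$. By \eqref{eq:markov},
$\|v_{t+s}\|\le\frac12\|v_t\|$ for small $\sigma$. After $O(|\log\sigma|)$ steps we
reach a time $t\ll T_1$ with $\|v_t\|<\sigma^n$. One more use of \eqref{eq:markov}
gives $q(u_{T_1/4})\le2\sigma^n$.
\end{proof}

\section{The Soft Photons}\label{sec:soft}

\subsection{Switching the Interaction Off and On}

Fix a switching $g_0$ which equals $1$ outside a compact subset of $(0,T_1)$ and
vanishes on $[T_1/5,4T_1/5]$. Let $U_0$ be its propagator from $0$ to $T_1$, and let
$U_1=e^{-iT_1K_1}$. For any switching we write
\begin{equation*}
\hat U(t,t')=e^{itH_f^{\rm s}}U(t,t')e^{-it'H_f^{\rm s}}.
\end{equation*}
Lemma \ref{lem:prop} holds for $\hat U$ as well. An operator is said to commute with a
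field if it commutes with the Weyl operators of that field.

\begin{lemma}\label{lem:soft}
\begin{itemize}
\item[i)] If $g$ is constant near $t$ and near $t'$, with $t/T_1$ and $t'/T_1$ fixed, then
for all $E$ and $\delta>0$,
\[\chi(K_{g(t)}>E+\delta)\,U(t,t')\,\chi(K_{g(t')}\le E)\approx0 .\]
\item[ii)] $\|(U_1-U_0)u\|\le C\sigma^{0.02}\|u\|_Q$.
\item[iii)] Let $y$ be a bounded operator from $\F_{\rm s}$ to the product of $\F_{\rm s}$
and a spectator. Suppose it commutes with $A_{\rm s}(x,\tau)$ for $|x|\le\ell$ and $\tau$
in an open interval. Then it commutes with $\hat U(t,t')$ for $t,t'$ in that interval.
\end{itemize}
\end{lemma}

\begin{proof}
i) is proved in Appendix \ref{app:adiabatic}.

ii) Let $W=\exp(i(1-g_0)D\cdot A_{\rm s}(0))$. It is uniformly bounded on $Q$ and
equals $1$ at $t=0$ and $t=T_1$. Conjugation by $W$ turns the kinetic momenta of $K_1$
into
\begin{equation*}
p_j+A_{\rm h}(x_j)+g_0A_{\rm s}(x_j)+(1-g_0)\big(A_{\rm s}(x_j)-A_{\rm s}(0)\big).
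\end{equation*}
It adds $(1-g_0)\phi(-i\omega D\cdot G^{\rm s}_0)+O(\ell^2\sigma^3)$ to $H_f^{\rm s}$,
where $G^{\rm s}_x$ is the soft coupling function. We have
$\|G^{\rm s}_x-G^{\rm s}_0\|_\omega\le C\ell\sigma^{3/2}$,
$\|\omega G_0^{\rm s}\|_\omega\le C\sigma^{3/2}$ and
$\|G_0^{\rm s}\|_\omega\le C\sigma^{1/2}$. So $We^{-itK_1}u$ solves a Schr\"odinger
equation whose generator $WK_1W^*+\dot g_0\,D\cdot A_{\rm s}(0)$ differs from
$K_{g_0(t)}$ by a form on $Q$ of norm at most $C\ell\sigma^{3/2}$. Differentiating its
inner product with $U(t,0)u$ gives
$\|(U_1-U_0)u\|^2\le C\ell\,T_1\sigma^{3/2}\|u\|_Q^2$. Now use \eqref{eq:scales}.

iii) Average $e^{i\tau H_f^{\rm s}}ye^{-i\tau H_f^{\rm s}}$ with a smooth approximate
identity in $\tau$. The average is bounded on $Q$ and satisfies the hypothesis on a
slightly smaller interval. It commutes, in the sense of forms, with the generator
\begin{equation*}
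\sum_j\frac12\big(p_j+A_{\rm h}(x_j)+gA_{\rm s}(x_j,t)\big)^2+V+H_f
\end{equation*}
of $\hat U$, and hence with $\hat U$. The averages converge strongly to $y$.
\end{proof}

\subsection{Loss of Memory Across a Gap}

Let $t=nT_1$ with $n$ fixed. Consider a switching which on each of the $n$ blocks of
length $T_1$ in $[0,t]$ is either $1$ or a translate of $g_0$. Suppose the second case
occurs at least once, and let $t_*$ be the midpoint of such a block. For an atomic
observable put $\tilde O=\vartheta O\vartheta$.

The next proposition says that, for this evolution, $\tilde O$ at time $t$ does not
see what was done near time $0$. It only creates hard photons which are still far away,
and acts on soft modes which commute with the field before $t_*$.

\begin{proposition}\label{prop:gap}
Let $E<E_1$ and $\nm{O}\le1$. There is an operator $y$ of bounded norm, from
$\F_{\rm s}$ to the product of $\F_{\rm s}$ and the spectator of $\Gamma^-$, with the
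following properties. It commutes with $A_{\rm s}(x,\tau)$ for $|x|\le\ell$ and
$\tau<t_*+L$. If $u,u'\in\Ran\chi(K_1\le E)$ and $u$ has no incoming photons, then
\begin{equation*}
\sprod{U(t,0)u'}{\tilde O\,U(t,0)u}\approx\sprod{\Gamma^-_{-2L-t_*}u'}{y\,u}.
\end{equation*}
\end{proposition}

\begin{proof}
Put $t_\pm=t_*\pm T_1/4$. Between $t_-$ and $t_+$, $\hat U$ is the evolution generated
by $H_\sigma$. Let
\begin{equation*}
v=\hat U(t_*,0)u,\qquad v'=\hat U(t_*,0)u',\qquad Y=\hat U(t_*,t)\,\tilde O\,\hat U(t,t_*).
\end{equation*}
We must compute $\sprod{v'}{Yv}$. The isometry $\Gamma^+_{2L+t-t_*}$ commutes with
$\tilde O$. By Lemma \ref{lem:prop},
$\sprod{v'}{Yv}\approx\sprod{\Gamma^+v'}{Y\Gamma^+v}$.

By Lemmas \ref{lem:soft} i) and \ref{lem:prop}, Proposition \ref{prop:hard} applies to
$\hat U(t_-,0)u$. Hence $\Gamma^+v\approx P\Gamma^+v$. By Lemmas \ref{lem:soft} i) and
\ref{lem:window}, $\Gamma^+v'\approx F(H_\sigma)\Gamma^+v'$, with $F$ as in Section
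\ref{sec:hard}. Since $\Gamma^-$ is an isometry,
\begin{equation}\label{eq:gap1}
\sprod{v'}{Yv}\approx\sprod{\Gamma^-\Gamma^+v'}{\Gamma^-F(H_\sigma)YP\,\Gamma^+v}.
\end{equation}

Next we run Proposition \ref{prop:hard} backwards in time. Consider
\begin{equation*}
w=F(H_\sigma)\,\hat U(t_+,t)\,\tilde O\,\hat U(t,t_+)\,\hat U(t_+,t_*)P\,\Gamma^+v .
\end{equation*}
The vector $\hat U(t_+,t_*)P\Gamma^+v$ lies in $\Ran P$, so $\nu^+_L$ is negligible on
it. By Lemma \ref{lem:prop}, $\nu^+_{L+t-t_+}$ is negligible at time $t$. This remains
true after applying $\tilde O$. On returning to time $t_+$, $\nu^+_L$ is again
negligible. Thus $w$ has no outgoing photons. Since
$\hat U(t_*,t_+)w=F(H_\sigma)YP\Gamma^+v$, we may insert $P$ in front of the right
vector in \eqref{eq:gap1}.

Define $y$ as the partial matrix element given by
\begin{equation*}
P\,\Gamma^-F(H_\sigma)\,Y\,P=P\otimes y .
\end{equation*}
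We have $P\Gamma^+v\approx\Gamma^+v$. By \eqref{eq:Gamma},
$\Gamma^-\Gamma^+v'\approx\Gamma^+\Gamma^-v'$, up to the order of the two spectators.
Moreover $y$ commutes with $\Gamma^+$. Hence
\begin{equation}\label{eq:gap2}
\sprod{v'}{Yv}\approx\sprod{\Gamma^+\Gamma^-v'}{\Gamma^+y\,v}=\sprod{\Gamma^-v'}{y\,v}.
\end{equation}

Take a Weyl operator of $A_{\rm s}(x,\tau)$ with $\tau<t_*+L$. By \eqref{eq:free} and
Lemma \ref{lem:soft} iii) it commutes with $\hat U(t,t_+)$. The other operators in the
definition of $y$ do not act on $\F_{\rm s}$. So it commutes with $y$. A second use of
Lemma \ref{lem:soft} iii) gives $yv=\hat U(t_*,0)yu$. By Lemma \ref{lem:prop},
$\Gamma^-v'\approx\hat U(t_*,0)\Gamma^-_{-2L-t_*}u'$. Insert both relations into
\eqref{eq:gap2}.
\end{proof}

\section{Huygens' Principle and Rates of Relaxation}\label{sec:main}

\begin{theorem}\label{thm:huygens}
Let $B$ be a preparation, and let $\psi$ be prepared with energy at most $E'$. Suppose
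that $E'+M(B)<E_1$ and $E+M(B^*)<E_1$. Then for every $n$ there is a constant $C_n$
such that
\begin{equation*}
\big\|\chi(H\le E)\,[O(t),B]\,\psi\big\|\le C_n\,\nm{O}\;t^{-n}
\end{equation*}
for all atomic observables $O$ and all $t\ge1$.
\end{theorem}

{\em Remarks.} 1) The operator $\chi(H\le E)B$ is understood as the adjoint of
$B^*\chi(H\le E)$.

2) The same proof applies for $t\to-\infty$, with $a_+^\sharp$ in place of
$a_-^\sharp$ in \eqref{eq:prep}.

\begin{proof}
Let $\nm{O}\le1$, and let $\psi'\in\H_E$ be a unit vector. We estimate
\begin{equation}\label{eq:todo}
\sprod{\psi'}{O(t)B\psi}-\sprod{B^*\psi'}{O(t)\psi}
\end{equation}
uniformly in $O$ and $\psi'$. Fix $n$, let $t$ be large, and define $\sigma$ by
$t=nT_1$. Choose $F_0\in C_0^\infty((-\infty,E_1))$ equal to $1$ near the interval from
$E_0$ to $\max(E'+M(B),E+M(B^*))$. For a vector $\ph$ with energy in this interval put
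$\tilde\ph=F_0(K_1)I\ph$. By Lemma \ref{lem:approx} and \eqref{eq:loc},
$\tilde\ph\approx I\ph$ and
\begin{equation}\label{eq:transfer}
\sprod{\ph'}{O(t)\ph}\approx\sprod{U_1^n\tilde\ph'}{\tilde O\,U_1^n\tilde\ph}.
\end{equation}

{\em Step 1: the preparations.} To the operators \eqref{eq:prep} we assign
\begin{equation*}
\tilde B=\int_{-L}^Lds\;h(s)\,e^{isK_1}\tilde O'e^{-isK_1},\qquad
\tilde B=e^{-iLK_1}a^\sharp(f_{-L})\,e^{iLK_1},
\end{equation*}
where $a^\sharp$ acts on the hard photons. This assignment respects adjoints. We claim
that
\begin{equation}\label{eq:Btilde}
\widetilde{B\ph}\approx\tilde B\tilde\ph
\end{equation}
for each application of a preparation in \eqref{eq:prepared} and \eqref{eq:todo}.

In the first case, Lemma \ref{lem:approx} ii) gives
$\widetilde{B\ph}\approx F_0(K_1)\tilde B\tilde\ph$. The factor $F_0(K_1)$ can be
dropped, because the integral extended to all of $\R$ raises $K_1$ by at most $M(B)$.
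In the second case we evaluate \eqref{eq:in} at $s=-L$, with negligible error. We then
use Lemma \ref{lem:approx} ii) and the identity $Ia^\sharp(f_{-L})=a^\sharp(f_{-L})I$,
valid for small $\sigma$. The factor $a^\sharp(f_{-L})$ preserves negligible errors
here, by the bounds on powers of $H_f$.

Next, $\tilde\psi$ and $\widetilde{B\psi}$ have no incoming photons. For smooth $\xi$
we have $\|r^maI\xi\|\le C_m\sigma^{-m}$ for all $m$, so $I\xi$ has none. The property
is preserved by $C_0^\infty$ functions of $K_1$. It is preserved by each $\tilde B$ on
vectors $\tilde\ph$, by Lemma \ref{lem:prop} and because $f_{-L}$ is negligible on
$r<-2L$. Finally, it passes from $F_0(K_1)\tilde B\tilde\ph$ to $\widetilde{B\ph}$, and
from $F_0(K_1)F(K_1)I\xi$ to $\widetilde{F(H)\xi}$. Indeed, the differences are
negligible and have bounded energy, so they are negligible in $Q$.

{\em Step 2: the expansion.} Let $\mathcal T_i(S)=U_i^*SU_i$ for $i=0,1$. Then
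\begin{equation}\label{eq:expand}
\mathcal T_1^n=(\mathcal T_1-\mathcal T_0)^n+\sum\pm\,\mathcal T_{i_1}\cdots\mathcal T_{i_n},
\end{equation}
where every word in the sum contains a zero. We insert this into \eqref{eq:transfer}.
Since
\begin{equation*}
(\mathcal T_1-\mathcal T_0)(S)=(U_1-U_0)^*SU_1+U_0^*S(U_1-U_0),
\end{equation*}
the first term gives $2^n$ matrix elements of $\tilde O$. In each, the two vectors
together contain $n$ factors $U_1-U_0$. By Lemma \ref{lem:soft} i), every factor acts
on a vector of bounded energy, up to a negligible error. By Lemma \ref{lem:soft} ii),
this term is $O(\sigma^{0.02n})$.

{\em Step 3: words containing a zero.} By Proposition \ref{prop:gap} and
\eqref{eq:Btilde}, the contribution of such a word to \eqref{eq:todo} is, up to sign
and a negligible error,
\begin{equation*}
\sprod{\Gamma^-_\rho\tilde\psi'}{y\,\tilde B\tilde\psi}
-\sprod{\Gamma^-_\rho\tilde B^*\tilde\psi'}{y\,\tilde\psi},\qquad \rho=-2L-t_*\le-T_1/2 .
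\end{equation*}
The operator $\tilde B$ is built from propagators $\hat U(s,0)$ of $K_1$ with
$|s|\le L$, and from operators that do not act on $\F_{\rm s}$. So it commutes with
$y$, by Lemma \ref{lem:soft} iii). Also
$\Gamma^-_\rho\tilde B^*\tilde\psi'\approx\tilde B^*\Gamma^-_\rho\tilde\psi'$. This
follows from Lemma \ref{lem:prop} and, for field operators, from
$\iota^-_{\rho-L}f_{-L}\approx f_{-L}\oplus0$. The contribution is therefore
negligible.

Thus \eqref{eq:todo} is $O(\sigma^{0.02n})=O(t^{-n/73})$, and $n$ was arbitrary. For
$t$ in a bounded interval the estimate is trivial.
\end{proof}

\begin{theorem}\label{thm:rayleigh}
Let $\psi$ be a normalized finite linear combination of vectors
$a_-^*(f_1)\cdots a_-^*(f_m)\ph_0$, each with
$f_i\in C_0^\infty(\R^3\setminus\{0\};\C^2)$ and
$E_0+\sum_i\max_{\supp f_i}|k|<E_1$. Let $\gamma_t$ and $\gamma_{\rm gs}$ be the
partial traces over $\F$ of the projections onto $e^{-iHt}\psi$ and $\ph_0$. Then for
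every $n$
\begin{equation*}
\tr|\gamma_t-\gamma_{\rm gs}|\le C_n\,t^{-n},\qquad t\ge1 .
\end{equation*}
\end{theorem}

\begin{proof}
Let $O$ be atomic. In $\sprod{\psi}{O(t)\psi}$, move the creation operators of the
right vector one by one through $O(t)$. Theorem \ref{thm:huygens} applies, because
$M(a_-(f))=0$. They become annihilation operators on the left vector. By the CCR and
$a_-(f)\ph_0=0$, the new left vector $\psi''$ is again a combination of the stated
form, and $\sprod{\psi''}{\ph_0}=\|\psi\|^2=1$. Now move the creation operators of
$\psi''$ to the right, using the theorem for $O^*$. There their adjoints annihilate
$\ph_0$. Hence
\begin{equation*}
|\tr(\gamma_t-\gamma_{\rm gs})O|\le C_{2n}\,\nm{O}\;t^{-2n}.
\end{equation*}

Let $S$ be any operator on $\H_{\rm el}$ of norm one, and put $O=\Pi S\Pi$ with
$\Pi=\chi(\Lambda\le t^{2n})$. Then $\nm{O}\le2t^n$. Since $\tr\gamma_t\Lambda$ and
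$\tr\gamma_{\rm gs}\Lambda$ are bounded, replacing $S$ by $O$ costs $O(t^{-n})$. Take
the supremum over $S$.
\end{proof}

The last theorem describes the tails that do occur. Put $\Delta=E_1-E_0$ and
$\bar H=H-E_0$, and write $\expect{S}_0=\sprod{\ph_0}{S\ph_0}$.

\begin{theorem}\label{thm:tail}
Let $O$ and $O'$ be atomic observables, with $O$ self-adjoint.
\begin{itemize}
\item[i)] On $(0,\Delta)$, the spectral measure of $\bar H$ in the vector $O\ph_0$ has a
density $m_O$. Its odd extension is $C^\infty$ on $(-\Delta,\Delta)$.
\item[ii)] Let $\psi=F(H)O'\ph_0$ with $F\in C_0^\infty((-\infty,E_1))$. There are numbers
$c_2,c_3,\dots$ such that, for every $n$ and as $t\to\infty$,
\[\sprod{\psi}{O(t)\psi}=\|\psi\|^2\expect{O}_0+\sum_{l=2}^nc_l\,t^{-l}+O(t^{-n-1}).\]
\item[iii)] Suppose $\kappa(0)\ne0$ and $\expect{[D,O]}_0\neq0$. Then $m_O'(0)>0$, and
$c_2\ne0$ for suitable $O'$ and $F$.
\end{itemize}
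\end{theorem}

{\em Remarks.} 1) Observables as in iii) exist, because the nonzero compact operator
$\gamma_{\rm gs}$ cannot commute with $D$. For them
$\expect{O\,F(H)\,O(t)}_0-\expect{O}_0^2$ is asymptotic to $-m_O'(0)t^{-2}$ if
$F(E_0)=1$. So the decay in Theorem \ref{thm:huygens} comes from a cancellation.

2) By i), the spectral density has no logarithmic or fractional singularity at $E_0$,
although the thresholds for all photon numbers meet there.

\begin{proof}
i) Let $B=\int h(s)O(s)ds$, with $\hat h$ real, even and supported in
$(-\Delta,\Delta)$. If $\mu$ is the spectral measure, then
\begin{equation*}
\expect{[B,O(t)]}_0=\int(e^{it\lambda}-e^{-it\lambda})\,\hat h(\lambda)\,d\mu(\lambda).
\end{equation*}
This function is odd in $t$ and decays rapidly, by Theorem \ref{thm:huygens}. Hence the
measure $\hat h(\lambda)(d\mu(\lambda)-d\mu(-\lambda))$ has a smooth density.

ii) Write $\psi=B\ph_0$ with $B=\int h(s)O'(s)ds$. We take
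$\hat h(\lambda)=F(E_0+\lambda)$ for $\lambda\ge0$, and $\hat h=0$ below $-\delta$,
where $M(B)+\delta<\Delta$. Put $S=B^*B$. By Theorem \ref{thm:huygens},
\begin{equation*}
\sprod{\psi}{O(t)\psi}=\sprod{S\ph_0}{e^{it\bar H}O\ph_0}+O(t^{-n})\qquad\text{for all }n .
\end{equation*}
Write $[S,O(t)]=B^*[B,O(t)]+[B^*,O(t)]B$. The theorem and Remark 2 after it show that
$\expect{[S,O(t)]}_0$ decays rapidly as $t\to\pm\infty$. It therefore equals
$\int e^{it\lambda}m(\lambda)d\lambda$ with $m\in C_0^\infty(\R)$. Its positive
frequencies come from the ordering $S\,O(t)$ alone. Hence
\begin{equation*}
\sprod{S\ph_0}{e^{it\bar H}O\ph_0}=\|\psi\|^2\expect{O}_0+\int_0^\infty e^{it\lambda}m(\lambda)\,d\lambda .
\end{equation*}
Integration by parts gives the expansion, with $c_l=i^lm^{(l-1)}(0)$ for $l\ge1$. By
the Schwarz inequality and i),
\begin{equation*}
\Big|\int_0^\epsilon m\Big|\le\|\chi(0<\bar H\le\epsilon)S\ph_0\|\,
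\Big(\int_0^\epsilon m_O\Big)^{1/2}=o(\epsilon).
\end{equation*}
So $m(0)=0$, that is, $c_1=0$.

iii) Take a smooth $f$ supported in $1/2<|k|<1$, and put
$f^\epsilon(k)=\epsilon^{-3/2}f(k/\epsilon)$. The vector $a_-^*(f^\epsilon)\ph_0$ has
norm $\|f\|$ and lies in $\Ran\chi(0<\bar H\le\epsilon)$. Write
$J(f)=\int\overline{f(k)}J(k)dk$. Formula \eqref{eq:pull} and its adjoint, with
$t'\to-\infty$, give
\begin{equation*}
\sprod{a_-^*(f^\epsilon)\ph_0}{O\ph_0}=i\sprod{f^\epsilon}{G_0}\cdot\expect{[D,O]}_0
+i\int_{-\infty}^0ds\,\expect{[e^{isH}J(f^\epsilon_s)e^{-isH},O]}_0 .
\end{equation*}
For suitable $f$ the first term is $c\epsilon+o(\epsilon)$ with $c\ne0$.

In the integral put $s=\tau/\epsilon$. By \eqref{eq:Z} and \eqref{eq:loc}, the vectors
$\epsilon^{-2}J(f^\epsilon_{\tau/\epsilon})^\sharp\ph_0$ converge in $L^1(d\tau;\H)$ as
$\epsilon\to0$. They are paired with $e^{\pm i\tau\bar H/\epsilon}O\ph_0$. By the mean
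ergodic theorem only the component $P_0O\ph_0$ survives in the limit, and it cancels in
the commutator. So the integral is $o(\epsilon)$.

It follows that $\int_0^\epsilon m_O\ge c'\epsilon^2$ with $c'>0$, and hence
$m_O'(0)>0$. Finally take $F$ real with $F(E_0)=1$, and $O'=1+\lambda O$ with
$\lambda\in\R$. Then $c_2=-2\lambda m_O'(0)+O(\lambda^2)$, which is nonzero for small
$\lambda\ne0$.
\end{proof}

\appendix

\section{Localization and Higher Order Estimates}\label{app:approx}

{\em Proof of Lemma \ref{lem:approx}.} Up to a negligible form, $K_1$ is unitarily
equivalent to the Dirichlet restriction of $H$ plus a free field. The equivalence is
the rotation of $\hh\oplus\hh$ with first column $(\chi_{\rm h},\chi_{\rm s})$. As in
\eqref{eq:dK}, $H_\sigma$ differs from the Dirichlet restriction of $H$ by a form of
norm $O(\sigma^{1/2})$. The Dirichlet forms decrease to the form of $H$ as
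$\ell\to\infty$. Monotone convergence of forms and \eqref{eq:dK} give iii).

i) Let $K$ be $K_g$, $H_\sigma$ or $H$. By the preceding comparison there are
$R,\delta>0$ such that $K\ge E+3\delta$ on states supported in $|X|>R$, uniformly for
small $\sigma$. By the IMS formula, $K'=K+c\chi(|X|\le R')\ge E+2\delta$ for fixed
large $c$ and $R'$. If $\supp F\subset(-\infty,E+\delta)$, then $F(K)=F(K)-F(K')$. We
insert the resolvent identity into the Helffer--Sj\"ostrand formula. The factor
$\chi(|X|\le R')$ absorbs $\expect{X}^n$. Commuting this weight through a resolvent
costs only powers of $|{\rm Im}\,z|^{-1}$. Thus $\expect{X}^nF(K)$ is uniformly bounded
as a map into $Q$. This is the argument of \cite{Gr}.

Let $S$ be the total field energy plus one, and $R_K=(K+C)^{-1}$. Commuting with $S$
multiplies coupling functions by $\pm\omega$. So the multiple commutators of $S$ with
$K$ are uniformly bounded from $Q$ to $Q^*$, and those with $R_K$ are uniformly bounded
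from $Q^*$ to $Q$. Hence
\begin{equation*}
\|S^nR_Ku\|_Q\le C\|S^nu\|_{Q^*}\le C\|S^{n-1}u\|_Q .
\end{equation*}
By iteration $S^nR_K^n$ is uniformly bounded on $Q$, which gives the second bound.

ii) The isometry $\Gamma(\iota)$ intertwines the field energies. It also intertwines
$A$ with $A_{\rm h}+A_{\rm s}$, apart from the negligible difference
$\kappa_{\rm s}-\kappa\chi_{\rm s}$. So $K_1I-IH$ is, up to a negligible form, the
commutator of the kinetic energy with $\vartheta$. This is a first order operator
supported in $|X|\ge\ell/2$. By \eqref{eq:loc}, $(K_1I-IH)\chi(H\le E)$ is negligible
as a map into $Q^*$.

By Duhamel's formula the same holds for $(e^{-itK_1}I-Ie^{-itH})\chi(H\le E)$. This
operator is also bounded into $Q$, and so it is negligible in norm. In the same way,
using i), $\chi(K_1\le E)(e^{-itK_1}I-Ie^{-itH})\approx0$. Choose $E>\sup\supp F$ and
integrate against the Fourier transform of $F$. We find that $F(K_1)I-IF(H)$ is
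negligible when multiplied by $\chi(H\le E)$ from the right, or by $\chi(K_1\le E)$
from the left. Between $\chi(K_1>E)$ and $\chi(H>E)$ it vanishes. \hfill$\square$

\section{Conservation of Energy under Slow Switching}\label{app:adiabatic}

{\em Proof of Lemma \ref{lem:soft} i).} Add a constant so that $K(s)=K_{g(s)}\ge1$. We
may assume $K(s)=K_-$ for $s\le t'$ and $K(s)=K_+$ for $s\ge t$. By \eqref{eq:dK},
\begin{equation*}
\|K^{(l)}(s)\|_{Q\to Q^*}\le C_l\,\eta\,T_1^{-l},\qquad l\ge1,\quad \eta=\sigma^{1/2}\ge T_1^{-1}.
\end{equation*}
We first compress all forms to $\Ran\chi(K_-\le R)$, so that the operators are bounded.
The estimates below do not depend on $R$. As $R\to\infty$, these Galerkin propagators
converge strongly, and the compressions of $K_+$ converge in the strong resolvent
sense. It is therefore enough to treat bounded operators.

Let $\psi\in\Ran\chi(K_-\le E)$ be a unit vector. Let $u(s,z)$ solve
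$i\partial_su=K(s-z)u$, with $u=e^{-i(s-t')K_-}\psi$ at early times. Put
$w_{mk}=\partial_s^m\partial_z^ku|_{z=0}$ and $W_{mk}=\sup_s\|w_{mk}\|_Q$. We claim that
\begin{equation}\label{eq:W}
W_{mk}\le C_{mk}\,\eta^k .
\end{equation}
The function $w=w_{mk}$ satisfies $i\dot w=Kw+\xi$. Here $\xi$ is a linear combination
of the terms $K^{(m'+k')}w_{m-m',k-k'}$ with $(m',k')\ne(0,0)$, and
\begin{equation*}
\frac d{ds}\big(\sprod{w}{Kw}+2\Rea\sprod{w}{\xi}\big)
=\sprod{w}{\dot Kw}+2\Rea\sprod{w}{\dot\xi}.
\end{equation*}
Initially $\xi=0$, and $w$ is bounded in $Q$ if $k=0$ and zero otherwise. For small
$\eta$ we obtain
\begin{equation*}
W_{mk}\le C\delta_{k0}+C\eta\sum_{(m',k')\ne(0,0)}T_1^{1-m'-k'}
\big(W_{m-m'+1,\,k-k'}+W_{m-m',\,k-k'}\big).
\end{equation*}
The term $C\eta W_{mk}$ is absorbed on the left. Induction on $k$, and for fixed $k$ on
$m$, proves \eqref{eq:W}.

At late times $u(s,z)=e^{-i(s-t)K_+}S(z)\psi$, where
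\begin{equation*}
S(z)=e^{izK_+}U(t,t')e^{-izK_-}\chi(K_-\le E).
\end{equation*}
The norm $\|S^{(k)}(z)\|$ is independent of $z$, so it is at most $C_k\eta^k$ by
\eqref{eq:W}. The function $\chi(K_+>E+\delta)S(z)$ contains only frequencies
$\ge\delta$. It is therefore the convolution of its $k$-th derivative with a fixed
integrable function. Hence it is $O(\eta^k)$ for every $k$. \hfill$\square$

\section{Compactness}\label{app:compact}

\begin{lemma}\label{lem:compact}
Let $C,R,\epsilon>0$, and let $\Pi'$ be a finite rank projection on $\kk$. There is a
finite rank projection $\Pi$ on $\H$ such that $\|(1-\Pi)w\|\le3\epsilon$ whenever $w$,
possibly with spectators, satisfies
\begin{equation*}
\|w\|_Q+\||X|w\|+\|aw\|\le C,\qquad\|\chi(|r|>R)aw\|+\|(1-\Pi')aw\|\le\epsilon .
\end{equation*}
\end{lemma}

\begin{proof}
We have $\|\chi(\omega>R')aw\|\le C/\sqrt{R'}$. The operator
$\Pi'\chi(|r|\le R)\chi(|\omega|\le R')$ is compact. So there is a finite rank
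projection $e$ on $\hh$ with $\|(1-e)aw\|\le2\epsilon$ for all such $w$. Since
$1-\Gamma(e)\le d\Gamma(1-e)$, it follows that $\|(1-\Gamma(e))w\|\le2\epsilon$. Take
$\Pi=\chi(-\Delta+X^2\le R'')\otimes\Gamma(e)\chi(N_f\le R'')$ with $R''$ large.
\end{proof}

{\em Existence of $\ph_\sigma$.} Photons with $\omega<\sigma$ are free and only add
energy, so we may exclude them. Take unit vectors $u_n$ with spectral support in
$[E_\sigma,E_\sigma+1/n]$. Then $\xi_n=(H_\sigma-E_\sigma)u_n\to0$ in $Q$, and
\begin{equation*}
au_n=(H_\sigma-E_\sigma+\omega)^{-1}\Big(a\xi_n-\sum_jG_{x_j}\cdot\pi_ju_n\Big).
\end{equation*}
The first term tends to zero. The second term and its $\omega$-derivative are bounded
in $L^2$, and its dependence on $\hat k$ ranges over a precompact set as in
\eqref{eq:Z}. By Lemma \ref{lem:compact} a subsequence converges. The limit is a ground
state.

\medskip
{\em The inequality $E_1>E_0$.} Let $H\ph=\lambda\ph$ with $\|\ph\|=1$ and
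$\lambda\le E<\Sigma$. The bound \eqref{eq:Jdecay} holds for $J\ph$. Let
$t'\to\pm\infty$ in \eqref{eq:pull}. On $\omega>0$, $b\ph$ then agrees with both of the
functions
\begin{equation*}
\Phi_\pm(r)=i\int_0^{\pm\infty}ds\;e^{is(H-\lambda)}(J\ph)(r+s).
\end{equation*}
They are bounded and have no negative frequencies, so they differ by a constant $c$.
Also $\|\Phi_\pm(r)\|\le C\expect{r}^{-1}$ for $\pm r>0$. Thus $\Phi_-$ is $c\chi(r>0)$
plus an $L^2$ function. The negative frequency part of $\chi(r>0)$ is not in $L^2$,
which forces $c=0$.

Hence $\|(b\ph)(r)\|\le C\expect{r}^{-1}$, with a small constant after applying
$1-\Pi'$. By Lemma \ref{lem:compact}, the normalized eigenvectors in $\H_E$ form a
precompact set. So $H$ has only finitely many eigenvalues below $E$.

\end{document}
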